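# The Motion of a Radiating Body in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehlers and Geroch proved that small bodies follow geodesics, provided that their metrics approach the background in $C^1$. We determine what happens when the first derivatives are only bounded near the body. The geodesic principle then fails completely. Every timelike segment in Minkowski spacetime, and every sufficiently short piece of a timelike curve in any vacuum spacetime, is the limiting worldline of smooth exact solutions of Einstein's equation. These solutions obey the dominant energy condition, are vacuum outside the body, and contain no incoming radiation. We also find the law that replaces the principle: a curve with acceleration $a$ can be traversed with mass $m(\tau)$ if and only if $m|a|\le -dm/d\tau$.

## I. Introduction

According to the geodesic principle, a small body on which no force acts follows a timelike geodesic. General Relativity (GR) is widely held to imply this principle, whatever the body is made of. Geroch and Jang [1] gave the claim a precise form, in which a body is any conserved stress-energy field obeying an energy condition. Weatherall [2] proved the corresponding theorem in geometrized Newtonian gravitation. Both results ignore the gravitational field of the body itself. That field is admitted in the following theorem.

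**Theorem I.1** (Ehlers and Geroch [3]). *Let $\gamma$ be a smooth timelike curve in a spacetime $(M,g_{ab})$. Suppose that, for each sufficiently small closed neighborhood $U$ of $\gamma$, every $C^1[U]$ neighborhood of $g_{ab}$ contains a Lorentz metric whose Einstein tensor*

1. *satisfies the dominant energy condition in $U$;*
2. *is nonzero in some neighborhood of $\gamma$; and*
3. *vanishes on $\partial U$.*

*Then $\gamma$ is a geodesic.*

For a body of mass $M$ and radius $\varepsilon$, convergence in $C^1$ requires that the surface gravity $M/\varepsilon^2$ tend to zero. Newtonian theory needs no such assumption, and Ehlers and Geroch remarked on the difficulty of finding a relativistic version of the stronger Newtonian result. Geroch and Weatherall [4] expected that convergence in $C^0$ away from the curve would not suffice, because a body might propel itself with gravitational radiation. They pointed to the wide gap between that hypothesis and the ones known to work.

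The other rigorous results known to us all lead to geodesics. Gralla and Wald [5] derive geodesic motion for families of metrics with a smooth scaling limit. Stuart and Yang [6] construct exact solutions containing small solitons, and Hintz [7] constructs ones containing small black holes, again on geodesics. Non-geodesic motion has been obtained by dropping the energy condition [8], or by letting the body eject matter, as a photon rocket does [9].

Recoil from purely gravitational radiation has long been known in perturbation theory [10]. The closest precursor of this paper is the gravitational wave rocket of Bonnor and Piper [11], which solves Einstein's equation to low orders in a formal series. The thrust of a phased array has also been computed recently in the weak field approximation [12]. Such calculations do not produce exact solutions. Still less do they control a solution for the unboundedly many periods of oscillation that a shrinking body needs in order to change its velocity.

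Our main result, Theorem III.4, constructs such solutions and characterizes the motions that arise. If the surface gravity is bounded but need not vanish, a free body can follow an arbitrary timelike curve. The only restriction is that it must pay with mass, at a rate of at least $m|a|$. In particular, Theorem I.1 is false in every $C^{0,\alpha}$ with $\alpha<1$ and in every $W^{1,p}$ with $p<\infty$.

The mechanism is simple. Give a body of radius $\varepsilon$ a mass $M\sim\varepsilon^2$, and let its internal stresses be comparable to its density and oscillate at frequency $1/\varepsilon$. It then radiates with power of order $(M/\varepsilon)^2\sim M$. So it can radiate a fixed fraction of its mass in a fixed time, although it perturbs the metric only by $O(\varepsilon)$.

Several of our tools are borrowed. The integral operators of Appendix B are of the type introduced by Bogovskii, and by Isett and Oh for symmetric tensors [13]. The proof of necessity uses the effective stress-energy of Isaacson and Burnett, treated as a defect measure as in the work of Huneau and Luk [14]. It also uses a version of the $r$-weighted multiplier of Dafermos and Rodnianski [15].

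Section II defines a free body. Section III states and proves the theorem, and Section IV discusses its consequences and limits. Appendix A reviews the facts about wave equations that we use. Appendix B treats two divergence equations, and Appendix C contains the proofs of the preliminary results.

## II. Some preliminary definitions

Let $(M,g_{ab})$ be a smooth, time-oriented vacuum spacetime of signature $(-,+,+,+)$, with derivative operator $\nabla$. We set $G=c=1$. Let $\gamma:[0,\ell]\to M$ be a smooth future-directed timelike curve parametrized by proper time, with tangent $u^a$ and acceleration $a^a$. Proper time measure on $\gamma$ is written $\delta_\gamma$.

We first specify the region in which solutions will live. A *causal domain* is an open subset $\Omega$ of a geodesically convex set, such that the causal diamond of any two points of $\Omega$ is a compact subset of $\Omega$. Every point has arbitrarily small neighborhoods of this kind [16, Sec. 4.4].

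**Definition II.1.** An *arena* for $\gamma$ is a compact region $D$ in a causal domain $\Omega$, with the following properties.

1. $\Omega$ has a chart $(t,x)$ in which $dt$ is timelike, $\gamma(\tau)=(\tau,0)$, and $g_{\mu\nu}=\eta_{\mu\nu}$ along $\gamma$.
2. $D=\{0\le t\le\ell,\ \varsigma\le0\}$, where $\varsigma$ has timelike gradient, increases to the future, and is negative on $\gamma$.
3. The base $\Sigma=D\cap\{t=0\}$ lies in the interior of a closed coordinate ball $B\subset\{t=0\}$ for which $J^+(B)\cap\{t\le\ell\}$ is compact in $\Omega$.

**Proposition II.2.** *Every sufficiently short initial segment of $\gamma$ has an arena. In Minkowski spacetime every $\gamma$ has arenas, of arbitrarily large spatial extent.*

The proof is in Appendix C. From now on we fix an arena, and we measure tensors by the Euclidean norm of their components.

**Definition II.3.** A *free body along* $\gamma$ is a sequence of smooth Lorentz metrics $g_n=g+h_n$ on $D$ such that, with $T_n=G[g_n]/8\pi$:

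1. $T_n$ satisfies the dominant energy condition relative to $g_n$, and $M_n=\int_\Sigma T_n^{00}\,d^3x>0$;
2. every neighborhood of $\gamma$ contains $\operatorname{supp}T_n$ for large $n$;
3. $h_n\to0$ uniformly, $\nabla h_n$ is uniformly bounded, and $\nabla h_n\to0$ uniformly on compact sets disjoint from $\gamma$; and
4. $g_n$ is in the wave gauge (A.1), and $\int_\Sigma(|h_n|^2+|\nabla h_n|^2)\,d^3x=o(M_n)$.

The body has *mass function* $m$ if $T_n^{ab}/M_n\to m\,u^au^b\delta_\gamma$ weakly as measures.

By condition 2, nothing material acts on the body or leaves it. By condition 4, the gravitational field initially carries negligible energy compared with the mass of the body. This is the sense in which there is no incoming radiation.

We say that $T^{ab}$ satisfies the *strict* dominant energy condition if, wherever it is nonzero, $-T^a{}_b\xi^b$ is future timelike for all nonzero future causal $\xi^b$.

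## III. A law of motion for free bodies

The construction is carried out in the coordinates $(s,Y)=(t,x)/\varepsilon$, in which the body has radius one. Components of tensors continue to refer to $(t,x)$. In the construction, $\partial$ stands for all four derivatives in $(s,Y)$, and Sobolev norms are taken in $Y$ at fixed $s$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$.

Put $\tilde g=g+\varepsilon\phi$. The reduced Einstein equation (A.2) becomes
$$\mathcal L\phi=J+\varepsilon N(\phi),\qquad J_{\mu\nu}=-16\pi\varepsilon\left(T_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\operatorname{tr}_{\tilde g}T\right).\tag{III.1}$$
Here $\mathcal L=g^{\mu\nu}\partial_\mu\partial_\nu+O(\varepsilon)\partial+O(\varepsilon^2)$ is the linearized operator. The nonlinearity $N$ is a sum of terms $\phi\,\partial^2\phi$ and $\mathsf D\phi\,\mathsf D\phi$, where $\mathsf D\phi=(\partial\phi,\varepsilon\phi)$. Its coefficients are smooth functions of $(\varepsilon s,\varepsilon Y,\varepsilon\phi)$. We write $\mathcal L^{-1}J$ for the solution of the linear equation with zero data at $s=0$.

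Fix three smooth nonnegative functions:

- $\rho$ on $\mathbb R^3$ is radial and nonincreasing, is positive exactly on $\{|y|<1\}$, and has integral one;
- $\psi$ on $\mathbb R^3$ is radial, is supported in $\{|y|\le\frac12\}$, and has integral one;
- $\chi$ on $\mathbb R$ is nonincreasing, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$.

Let $\mathcal U=\rho*|y|^{-1}$.

We need three lemmas, all proved in Appendix C. The first controls the field of a source confined to a thin tube.

**Lemma III.1.** *There is a $\delta>0$ for which the following holds when $\varepsilon$ is small. Let $z:[0,s_*]\to\mathbb R^3$, with $s_*\le\ell/\varepsilon$, satisfy $\varepsilon|z|+|z'|\le\delta$. Put $d=|Y-z(s)|$. Let $1\le R\le\varepsilon^{-1/2}$, and let $J$ be smooth and vanish for $d\ge2R$ and for $s$ near $0$. Then*
$$|\partial^j\mathcal L^{-1}J|\lesssim_j \frac{R^3\|J\|_{C^j}}{1+d}.$$
*If $R=1$, then at points $p=(s,Y)$ with $d\le d_0$,*
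$$\partial\mathcal L^{-1}J(p)=-\frac1{4\pi}\int\partial J(s-|\xi|,Y+\xi)\,\frac{d^3\xi}{|\xi|}+O_{d_0}\big((\varepsilon+\varepsilon|z(s)|)\|J\|_{C^2}\big).$$

The second provides the engine. It is a self-balanced oscillating stress that emits a narrow beam.

**Lemma III.2.** *For $\omega\ge1$ put*
$$\Xi^{ij}=-\omega^{-2}\mathcal D^i\mathcal D^j\big(\psi\,e^{i\omega y^3}\big),\qquad \mathcal D=(\partial_3,0,-\partial_1).$$
*In Minkowski spacetime, let $\Theta=\operatorname{Re}(e^{-i\omega s}\Xi)$, with vanishing time components. Let $\phi$ be the retarded solution of $\Box\phi=-16\pi(\Theta-\frac12\eta\operatorname{tr}\Theta)$, and define the self-force density*
$$f_\nu=-\left(\partial_\alpha\phi_{\nu\beta}-\tfrac12\partial_\nu\phi_{\alpha\beta}\right)\Theta^{\alpha\beta}.$$
*Then:*

1. *$\partial_i\Xi^{ij}=0$, and $|\Xi|$ and $|\partial\phi|$ are bounded independently of $\omega$;*
2. *the time average of $\int f^\nu d^3y$ is $-c_\omega(1,0,0,b_\omega)$, where $c_\omega\to c_\infty>0$ and $b_\omega\to1$ as $\omega\to\infty$; and*
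3. *the time average of $\int y^{[j}f^{k]}d^3y$ vanishes.*

The third provides initial data.

**Lemma III.3.** *Fix $\kappa>0$. For small $\varepsilon$ there are smooth Cauchy data for $\phi$, supported in a fixed compact subset of the interior of $B$, with the following properties. Near $\Sigma$ they satisfy the gauge condition, and they satisfy the constraints with $|\det\tilde g|^{1/2}T^{0\nu}=\varepsilon^{-1}\kappa\rho(Y)\delta^\nu_0$. Moreover, at $s=0$,*
$$\|\partial\phi\|_{H^5}\lesssim1,\qquad\|\partial(\phi_{\mu\nu}-2\kappa\,\mathcal U\delta_{\mu\nu})\|_{L^2}\lesssim\varepsilon^{1/2}.$$

We can now state the law of motion.

**Theorem III.4.** *Let $\gamma:[0,\ell]\to M$ be a timelike curve with an arena in a vacuum spacetime.*

*(a) Let $m$ be any positive Lipschitz function on $[0,\ell]$ with $m(0)=1$ and*
$$m\,|a|\le-\frac{dm}{d\tau}\quad\text{almost everywhere.}\tag{III.2}$$
*Then there is a free body along $\gamma$ with mass function $m$. It can be chosen to satisfy the strict dominant energy condition and the bound*
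$$\limsup_n\,\sup_D|\nabla h_n|\le K\operatorname{ess\,sup}\frac{|m'|}{m^2},\tag{III.3}$$
*where $K$ is an absolute constant.*

*(b) Conversely, every free body along $\gamma$ has a subsequence with a mass function $m$. This function is positive and Lipschitz, has $m(0)=1$, and satisfies (III.2).*

**Proof of (a).** It suffices to treat a smooth $m$ with $m|a|<-m'$. For in general we may mollify $-m'/m$ and add a small positive constant. This gives smooth functions $m_k$ that satisfy the strict inequality and converge uniformly to $m$, with
$$\limsup_k\,\max|m_k'|/m_k^2\le\operatorname{ess\,sup}|m'|/m^2 .$$
A diagonal sequence then has the required properties.

**Step 1: The engine.** Put
$$\kappa=K_0\max\frac{|m'|}{m^2},\qquad\bar\mu=\kappa m,\qquad P^\nu(t)=-(\bar\mu',\,\bar\mu a^i),$$
where $K_0\ge1$ is an absolute constant chosen below. The future timelike vector $P^\nu$ is the rate at which four-momentum must be radiated. Fix $\omega$ so large that $c_\omega\ge c_\infty/2$ and $(P^0,P^i/b_\omega)$ is timelike on $[0,\ell]$.

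Let $\mathbf e=(0,0,1)$. A future timelike vector is, in exactly one way, a positive multiple of $(1,\mathbf e)$ plus a future null vector. Hence
$$P=P_1\,(1,b_\omega\mathbf e)+P_2\,(1,b_\omega\mathbf n),$$
with smooth $P_1(t),P_2(t)>0$ and a smooth unit vector $\mathbf n(t)$. Let $\Xi_1=\Xi$. Let $\Xi_2(t,y)$ be the field $\Xi(2y)$, turned by a smooth family of rotations taking $\mathbf e$ to $\mathbf n(t)$.

Set $R=\varepsilon^{-1/8}$ and $\theta(s)=1-\chi(s/2R)$, and define
$$\Theta(s,y)=\theta(s)\operatorname{Re}\sum_{k=1,2}k^2\big(P_k(\varepsilon s)/c_\omega\big)^{1/2}e^{-ik\omega s}\,\Xi_k(\varepsilon s,y).$$
Then $\partial_i\Theta^{ij}=0$. Replacing $(s,y)$ by $(ks,ky)$ in Lemma III.2 multiplies the total force by $k^{-4}$. So when $t=\varepsilon s$ is frozen and $\theta=1$, the mean self-forces of the two terms add up to $-P$.

Since $P_k\le P^0\le\bar\mu^2/K_0$, we can choose $K_0$ so that
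$$|\Theta|\le\tfrac12\bar\mu\rho.\tag{III.4}$$
From here on, implied constants may depend on the arena, on $m$ and on $\omega$.

**Step 2: The body.** The body has a center $z(s)$, and we use comoving coordinates $(s,y)$ with $y=Y-z(s)$. Primes on the variables of the body denote $\partial_s$ at fixed $y$. Write $z'=v$ and $v'=\varepsilon\alpha$. We take $T=\varepsilon^{-1}|\det\tilde g|^{-1/2}\mathcal T$, where $\mathcal T$ has comoving components
$$\mathcal T^{00}=\mu\rho+\varepsilon q,\qquad\mathcal T^{0j}=S^{jk}\partial_k\psi+\varepsilon(\mathcal Bq)^j,\qquad\mathcal T^{ij}=\Theta^{ij}+\varepsilon\Pi^{ij}.$$
Here $\mu(s)$ is the mass and the antisymmetric matrix $S(s)$ represents the spin. The corrections $q$ and $\Pi$ are supported in $|y|\le1$, and $\int q=0$. The operators $\mathcal A$ and $\mathcal B$ are the right inverses of the divergence given in Lemma B.1.

Let $\Gamma^\nu_{\alpha\beta}$ be the Christoffel symbols of $\tilde g$ in the chart $(t,x)$, transformed tensorially to the comoving frame. Put $f^\nu=-\Gamma^\nu_{\alpha\beta}\mathcal T^{\alpha\beta}$. Conservation of $T$ relative to $\tilde g$ then reads
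$$\partial_\lambda\mathcal T^{\lambda0}=\varepsilon f^0,\qquad\partial_\lambda\mathcal T^{\lambda j}=\varepsilon(f^j-\alpha^j\mathcal T^{00}).$$
We impose the following equations, in which integrals are over $y$:
$$\begin{aligned}
\mu'&=\varepsilon\textstyle\int f^0,& q'&=-q+f^0-\rho\textstyle\int f^0,\\
\alpha^j&=\mu^{-1}\textstyle\int\big(f^j-(\mathcal Bq')^j\big),& F^j&=f^j-\alpha^j\mathcal T^{00}-(\mathcal Bq')^j,\\
(S^{jk})'&=\varepsilon\textstyle\int y^{[j}F^{k]},&\Pi&=\mathcal AF.
\end{aligned}\tag{III.5}$$
They preserve $\int q=0$ and give $\int F=0$. Substituting (B.1) shows that they imply both conservation equations exactly.

We solve (III.1) and (III.5) together. The data are those of Lemma III.3, with $\mu=\kappa$ and with $z,v,S,q$ zero. Lemma B.2 gives a smooth local solution. Our task is to continue it to $s=\ell/\varepsilon$ and to show that the deviation
$$\beta(s)=\varepsilon|z|+|v|+|\mu-\bar\mu(\varepsilon s)|+|S|$$
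tends to zero uniformly.

**Step 3: A first approximation to the field.** Extend $z,v,\mu,S$ to $s<0$ by their initial values. Convolve them with a fixed $\vartheta\in C_c^\infty(0,1)$ such that $\int\vartheta=1$ and $\int s\vartheta=0$. Let $J_0$ be obtained from $J$ by using these smoothed parameters, dropping $q$ and $\Pi$, and replacing $\tilde g$ by $g$. Define
$$\phi_C=2\kappa\,\chi(s/R)\chi(|Y|/R)\,\mathcal U(Y)\,\delta_{\mu\nu},\qquad\phi_1=\phi_C+\mathcal L^{-1}\big[(1-\chi(s/R))J_0\big],$$
and put $w=\phi-\phi_1$. At time $s$ these fields depend only on the solution up to time $s$. By Lemma III.3,
$$\|\partial w(0)\|_{H^5}\lesssim1,\qquad\|\partial w(0)\|_{L^2}\lesssim R^{-1/2}.\tag{III.6}$$

Take $\delta<\frac12\min\bar\mu$ small enough for Lemma III.1, and so small that $|v|\le\delta$ keeps the smoothed center within distance one of $z$. Suppose that on $[0,s_*]$, with $s_*\le\ell/\varepsilon$,
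$$\beta\le\delta,\qquad|w|+|\partial w|\le1,\qquad|q|\le\rho/\varepsilon.\tag{III.7}$$
For small $\varepsilon$ these inequalities hold strictly at $s=0$, by (III.6) and interpolation. We will improve each of them, uniformly in $s_*$.

All derivatives of $J_0$ are bounded. By Lemma III.1, so are those of $\phi_1$. Thus $\Gamma$ is bounded and $\tilde g-g=O(\varepsilon)$. In particular, all fields remain supported in $J^+(B)$.

Lemma B.2 now gives $|f|\lesssim\rho$. The damping term in the equation for $q$ gives $|q|\lesssim\rho$, and a second application of that lemma yields
$$|q|+|\mathcal Bq|+|\Pi|\lesssim\rho,\qquad|v'|+|\mu'|+|S'|\lesssim\varepsilon.\tag{III.8}$$
This improves the third inequality in (III.7). It also shows that smoothing changes $z,v,\mu,S$ and their first derivatives by $O(\varepsilon)$, and that $|z|\lesssim\varepsilon R^2$ for $s\le2R$. Hence
$$|\partial^j\phi_1|\lesssim_j(1+d)^{-1}\quad\text{for all }j.\tag{III.9}$$

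The remainder satisfies
$$\mathcal Lw=\varepsilon G+J_*,\qquad G=N(\phi)+\varepsilon^{-1}(J-J_0),\qquad J_*=\chi(s/R)J_0-\mathcal L\phi_C.\tag{III.10}$$
The term $J_*$ vanishes for $s\ge2R$. For $s\le2R$ the engine is off, and $J_0=-8\pi\kappa\rho(Y)\delta_{\mu\nu}+O(\varepsilon R^2)$. Since $\Delta\mathcal U=-4\pi\rho$, the leading terms of $J_*$ cancel. Derivatives of the cutoffs contribute $O(R^{-2}(1+|Y|)^{-1})$ on $|Y|\le2R$. The difference between $\mathcal L$ and $\Box$ contributes $O(\varepsilon(1+|Y|)^{-2})$. Derivatives of these terms obey the same bounds, so
$$\|J_*\|_{H^5}+\|\partial_sJ_*\|_{H^5}\lesssim R^{-3/2},\qquad\int\|J_*\|_{H^5}\,ds\lesssim R^{-1/2}.\tag{III.11}$$

**Step 4: The remainder is bounded.** Put $E(s)=\sup_{s'\le s}\|\partial w(s')\|_{H^5}$. For any field supported in $|Y|\lesssim1/\varepsilon$, the Hardy and Sobolev inequalities give
$$\|w/(1+d)\|_{L^2}+\varepsilon\|w\|_{L^2}+\|w\|_{L^6}\lesssim\|\partial w\|_{L^2}.\tag{III.12}$$
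On the unit ball, $\|\Gamma\|_{H^5}\lesssim1+E$. Lemma B.2 and Moser's inequalities give $\|f\|_{H^5}\lesssim1+E+\varepsilon\|q\|_{H^5}$. Using the damping again, we find
$$\|q\|_{H^5}+\|q'\|_{H^5}+\|\Pi\|_{H^5}\lesssim1+E,$$
and so $\|\varepsilon^{-1}(J-J_0)\|_{H^5}\lesssim1+E$.

Move the terms $\phi\,\partial^2w$ in (III.10) to the left and the lower order part of $\mathcal L$ to the right. The result is
$$\tilde g^{\mu\nu}\partial_\mu\partial_\nu w=\varepsilon\hat G+J_*,\qquad\|\hat G\|_{H^5}\lesssim1+E.\tag{III.13}$$
To check the bound, consider the terms of $\hat G$ that come from $N$:

- Terms quadratic in $\phi_1$ are $O((1+d)^{-2})$, which is square integrable.
- The terms $w\,\partial^2\phi_1$ and $\mathsf D\phi_1\mathsf Dw$ are controlled by (III.9) and (III.12).
- The terms $\mathsf Dw\,\mathsf Dw$, and the dependence of the coefficients on $\varepsilon w$, are controlled by Moser's inequalities and (III.7).

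Since $\partial\tilde g=O(\varepsilon)$, the $H^5$ energy inequality for (III.13) gives $E(s)\lesssim1+\varepsilon\int_0^s(1+E)$. As $\varepsilon s\le\ell$, Gronwall's lemma gives $E\lesssim1$.

It follows from (III.13) that $\partial_s^2w$ is bounded in $H^4$. Differentiating (III.5) once in $s$ and solving as in Lemma B.2 shows that $\Pi'$ is bounded in $H^4$. Differentiating (III.13) then bounds $\partial_s^3w$ in $H^3$. Hence $w$ is bounded in $C^3$, and $G$ is bounded in $C^1$ and in $L^2$.

**Step 5: The remainder is small.** Boundedness is not enough, since a remainder of order one would compete with the thrust. We gain smallness from the fact that waves produced near the body disperse. Put
$$\zeta=\chi(d/R)(1-\chi(s)),\qquad w_1=\varepsilon\mathcal L^{-1}(\zeta G),\qquad w_2=w-w_1.$$
By Lemma III.1, $|w_1|+|\partial w_1|\lesssim\varepsilon R^3/(1+d)$. Also $\mathcal Lw_2=\varepsilon(1-\zeta)G+J_*$.

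For $s\ge2$ the factor $1-\zeta$ is supported in $d\ge R$, where $G=N(\phi)$. By Step 4, (III.9) and (III.12), the terms of $N$ obey the following bounds in $L^2(d\ge R)$.

| Terms | Bound |
|---|---|
| $\phi_1\partial^2\phi_1$ and $\mathsf D\phi_1\mathsf D\phi_1$ | $R^{-1/2}$ |
| $\phi_1\partial^2w$ and $\mathsf D\phi_1\mathsf Dw$ | $R^{-1}$ |
| $w_1\partial^2\phi_1$, $w_1\partial^2w$ and $\mathsf Dw_1\mathsf Dw$ | $\varepsilon R^3$ |
| $w_2\partial^2\phi_1$, $w_2\partial^2w$ and $\mathsf Dw_2\mathsf Dw$ | $\lVert\partial w_2\rVert_{L^2}$ |

For $w_2\partial^2w$ we have placed the factors in $L^6$ and $L^3$. The interval $s\le2$ contributes $O(\varepsilon)$ to the time integral of the source. The basic energy inequality for $\mathcal L$, with (III.6) and (III.11), now gives
$$\|\partial w_2(s)\|_{L^2}\lesssim R^{-1/2}+\varepsilon\int_0^s\|\partial w_2\|_{L^2}.$$
Hence $\|\partial w_2\|_{L^2}\lesssim R^{-1/2}$.

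On every unit ball, $w$ and $\partial w$ are therefore $O(R^{-1/2})$ in $L^2$ and bounded in $H^5$. By interpolation,
$$\sup\,(|w|+|\partial w|)=o(1).\tag{III.14}$$
This improves the second inequality in (III.7).

**Step 6: The body follows $\gamma$.** Fix $s$, and freeze $t=\varepsilon s$ and $\theta$ at their current values. Let $\mathcal T_\flat$ be the resulting periodic source in Minkowski spacetime, with components $(\bar\mu\rho,0,\Theta)$. Let $\phi_\flat$ be its retarded field, which is $2\bar\mu\,\mathcal U\delta_{\mu\nu}$ plus the fields of the two engines.

On a bounded interval of time preceding $s$, and in coordinates centered at $z(s)$, the source $J_0$ differs from the source of $\phi_\flat$ by $O(\beta(s))+o(1)$ in $C^1$. The factor $\chi(s/R)$ varies by $O(1/R)$ on that interval. Where it is nonzero the engine is off, and $\phi_C$ supplies the omitted fraction of the static field up to $o(1)$. So Lemma III.1 and (III.14) give, for each fixed $d_0$,
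$$\partial\phi=\partial\phi_\flat+O(\beta(s))+o(1)\qquad\text{for }d\le d_0.\tag{III.15}$$

Up to an error $O(\beta)+o(1)$, the force density is therefore
$$f_\flat^\nu=-\big(\Gamma[g]^\nu_{\alpha\beta}(t,0)+\Gamma[\phi_\flat]^\nu_{\alpha\beta}\big)\mathcal T_\flat^{\alpha\beta},$$
where $\Gamma[\phi_\flat]$ denotes the linearized Christoffel symbols. This is a trigonometric polynomial in $\omega s$, and products of terms of different frequencies have mean zero. Three contributions to its mean remain:

- The background contributes $-\bar\mu\rho\,a^\nu$, since $\Gamma[g]^\nu_{00}=a^\nu$ on $\gamma$. This has no torque.
- The static self-force is spatial and radial, so it has no resultant and no torque.
- By Step 1 and Lemma III.2, the engines contribute the resultant $-\theta^2P^\nu$ and no torque.

For $s\ge4R$, then, the mean of $\int f^\nu_\flat$ is $-\bar\mu a^\nu-P^\nu=(\bar\mu',0,0,0)$, and the mean torque vanishes.

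The coefficients of the oscillating terms are smooth functions of $\varepsilon s$ and $\theta$, so they have bounded total variation in $s$. The integrals of those terms over $[0,s]$ are therefore bounded.

Now integrate the equations for $\mu$, $\mu v$ and $S$ in (III.5). The terms containing $\mathcal Bq'$ are derivatives of $O(\varepsilon)$ quantities. The term $\mu'v$ is $O(\varepsilon\beta)$. The moment of $\alpha\mathcal T^{00}$ is $O(\varepsilon)$, since $\int y\rho=0$. The interval $s\le4R$ contributes $O(\varepsilon R)$. Together with $z'=v$, this gives
$$\beta(s)\le o(1)+O\Big(\varepsilon\int_0^s\beta\Big),$$
and so $\beta=o(1)$ uniformly.

All of (III.7) has now been improved. By continuity and Lemma B.2, the solution exists on $[0,\ell/\varepsilon]$ and obeys these estimates there.

**Step 7: Conclusion.** Since $\tilde g\to g$ uniformly, $D$ lies in the $\tilde g$-domain of dependence of $\Sigma$. The tensor $T$ is conserved. By Appendix A, $\tilde g$ is in wave gauge and satisfies $G[\tilde g]=8\pi T$ on $D$.

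The support of $T$ lies in $|x|\le\varepsilon+\beta$. By (III.8), wherever $\rho>0$,
$$\frac{\varepsilon\,T^{\mu\nu}}{\bar\mu\rho}=\delta^\mu_0\delta^\nu_0+\frac{\Theta^{\mu\nu}}{\bar\mu\rho}+o(1),\qquad\tilde g_{\mu\nu}=\eta_{\mu\nu}+o(1).$$
So (III.4) implies the strict dominant energy condition. The initial mass is $\kappa\varepsilon^2(1+o(1))$. Since $\int\Theta\,d^3y=0$, the mass function is $m$.

We have $h=O(\varepsilon)$ and $\nabla h=\partial\phi+O(\varepsilon)$. Condition 3 of Definition II.3 follows from (III.9) and (III.14). The integral in condition 4 is $O(\varepsilon^3)$, by Lemma III.3.

Finally, Lemma III.2 bounds $|\partial\phi_\flat|$ by an absolute multiple of $\kappa$. Choose $d_0$ so large that (III.9) gives $|\partial\phi_1|\le\kappa$ for $d\ge d_0$, and use (III.15) for $d\le d_0$. This proves (III.3). $\square$

**Proof of (b).** We return to the coordinates $(t,x)$. Limits are taken along subsequences, and measures are considered on the interior of $D$. We use the following observation twice.

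$(*)$ *If a symmetric tensor-valued measure has a measure as its divergence, then its restriction to $\gamma$ is a multiple of $u^au^b$.*

To see this, apply the divergence to $x^i\chi(|x|/\delta)Z_b$, with $Z_b$ a test field, and let $\delta\to0$. These fields tend to zero uniformly. Their derivatives are bounded, and tend pointwise to $Z_b\nabla_ax^i$ on $\gamma$ and to zero elsewhere. So the restriction annihilates each $dx^i$.

**Step 1: The matter.** The energy condition gives $|T_n|\lesssim T_n^{00}$. The Christoffel symbols of $g_n$ are bounded. So conservation implies $|\mu_n'|\lesssim\mu_n$ for
$$\mu_n(t)=\int|\det g_n|^{1/2}T_n^{00}\,d^3x .$$
Hence $\mu_n/M_n$ converges uniformly to a positive Lipschitz function $m$ with $m(0)=1$. Also $T_n/M_n$ converges to a measure $\mathbf T$ on $\gamma$ whose divergence is a measure. By $(*)$, $\mathbf T^{ab}=m\,u^au^b\delta_\gamma$.

**Step 2: The radiation.** Pair the trace reverse of (A.2) with a fixed nonnegative test function times $\nabla^at\nabla^bt$, and integrate by parts. Since $h_n$ and $\nabla h_n$ tend to zero in $L^2$, this shows that $M_n\to0$.

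Since $\nabla h_n$ is bounded, the energy inequality for (A.2), with condition 4, gives $\int(|h_n|^2+|\nabla h_n|^2)\,d^3x\lesssim M_n$ on each slice of $D$. Thus $k_n=h_n/\sqrt{M_n}$ has bounded energy.

In the equation for $k_n$, the matter term and the quadratic terms tend to zero in the sense of distributions. Any weak limit of $k_n$ therefore solves the homogeneous linearized equation with zero data, and so vanishes. By Rellich's theorem, $k_n\to0$ in $L^2_{\rm loc}$.

Label the components of $k_n$ by $A,B$, and define measures by
$$\partial_ak_n^A\,\partial_bk_n^B\rightharpoonup Q^{AB}_{ab},\qquad Q_{ab}=\sum_AQ_{ab}^{AA}.$$
They have the following properties.

- Each $Q^{AB}_{ab}$ is symmetric in $a,b$. Its antisymmetric part is the limit of $\partial_{[a}(k_n^A\partial_{b]}k_n^B)$, which is zero.
- Each $Q^{AB}_{ab}$ is trace-free. To see this, multiply the equation for $k_n^A$ by $k_n^B$ and integrate by parts. The terms $|h_n||T_n|/M_n$ and $|h_n||\nabla k_n|^2$ tend to zero in $L^1$.
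- $Q_{ab}$ is therefore a limit of sums of scalar field stress tensors, and obeys the dominant energy condition. Also $|Q^{AB}(X,X')|\le Q(X,X)+Q(X',X')$ for any vector fields $X,X'$.
- The divergence of $Q_{ab}$ is a measure, since $|T_n||\nabla h_n|/M_n$ and $|\nabla h_n||\nabla k_n|^2$ are bounded in $L^1$.

By $(*)$ and trace-freeness, $Q$ gives no mass to $\gamma$. With condition 3, it follows that
$$|\nabla h_n||\nabla k_n|^2\to0\quad\text{in }L^1_{\rm loc}.\tag{III.16}$$
Away from $\gamma$, only the linear first order terms of the equation contribute to the divergence. Thus $\nabla^aQ_{ab}=C^c_{AB}Q^{AB}_{cb}$ there, with smooth coefficients $C^c_{AB}$. By condition 4, this identity may be tested against fields that do not vanish on $\Sigma$, with no boundary term.

**Step 3: The radiation is outgoing.** Write $t^a=-\nabla^at$. Let $X^a$ be a future causal field such that
$$Q^{ab}\nabla_aX_b+X^b\nabla^aQ_{ab}\ge-C\,Q(X,t)\tag{III.17}$$
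for some constant $C$. Let $\zeta\ge0$ have future causal or zero gradient, and vanish near the top and side of $D$. Suppose for the moment that $\zeta X$ is smooth and supported away from $\gamma$. Test the divergence identity with $\zeta e^{-\lambda t}X$, where $\lambda>C$. Since $Q(X,\nabla\zeta)\ge0$, we obtain $\zeta\,Q(X,t)=0$.

First take $X^a=t^a$, with $\zeta$ supported in the past of a point outside $J^+(\gamma(0))$. This shows that $Q$ is supported in $J^+(\gamma(0))$.

Next extend $\gamma$ slightly to the past. For $p\notin\gamma$ near the support of $Q$, let $\gamma(\tau(p))$ be the point of $\gamma$ on the past light cone of $p$. Let $\sigma$ be half the squared geodesic interval, with primed indices denoting derivatives at its second argument. Evaluating at $(p,\gamma(\tau(p)))$, put
$$X_a=\sigma_a,\qquad r=\sigma_{b'}u^{b'},\qquad L_a=X_a/r=-\nabla_a\tau.$$
Then $L^a$ is future null and $L^a\nabla_ar=1$. The function $r$ is comparable to the distance from $\gamma$, and has bounded gradient.

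Complete $L$ to a null frame $L,\underline L,e_1,e_2$, with $L\cdot\underline L=-1$ and with $e_1,e_2$ orthogonal to $t^a$. Trace-freeness gives $2Q^{AB}(L,\underline L)=\sum_iQ^{AB}(e_i,e_i)$. Consequently $Q(L,t)$ is comparable to $Q(L,L)+\sum_iQ(e_i,e_i)$, and it bounds every component $Q^{AB}(L,\cdot)$. The second term in (III.17) is thus $O(Q(X,t))$.

For the first term, we have
$$\nabla_bX_a=g_{ab}+(\sigma_{ab}-g_{ab})+V_aL_b,\qquad V_a=-\sigma_{ab'}u^{b'}.$$
The contraction of $Q$ with $g_{ab}$ vanishes. The symmetric tensor $\sigma_{ab}-g_{ab}$ is $O(r^2)$ and annihilates $L$, so its contraction with $Q$ is $O(Q(X,t))$. Near $\gamma$ the vector $V^a$ is close to $u^a$, so $Q(V,L)\ge0$ there. Elsewhere $r$ is bounded below, so $Q(V,L)=O(Q(X,t))$. This proves (III.17) for $X=rL$.

To apply it, multiply the test field by $1-\chi(r/\delta)$. Since $X=O(r)$, the error is bounded by a multiple of the mass of $Q$ in $\{r\le2\delta\}$, which tends to zero. We conclude that $Q(L,t)=0$, and hence that
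$$Q^{AB}_{ab}=\nu^{AB}L_aL_b$$
for a positive semidefinite matrix of measures $\nu^{AB}$.

**Step 4: The balance of momentum.** For symmetric tensors put $\langle e,e\rangle=e^{cd}e_{cd}-\frac12(\operatorname{tr}e)^2$, and define
$$\mathbf I_{ab}=\frac1{32\pi}\lim_n\,\langle\nabla_ak_n,\nabla_bk_n\rangle .$$
Let a bar denote trace reversal. By (A.1), $\nabla^a(\bar k_n)_{ab}\to0$ in $L^2$. So the range of $\nu^{AB}$ consists of tensors $e$ with $L^a\bar e_{ab}=0$. For such a tensor, $\langle e,e\rangle=\langle\bar e,\bar e\rangle$ is the squared norm of the trace-free part of the $2\times2$ matrix $\bar e(e_i,e_j)$. Therefore $\mathbf I_{ab}=\nu L_aL_b$ with $\nu\ge0$.

Pair (A.2) with $\nabla_bh_n$ using $\langle\cdot,\cdot\rangle$. By (III.16) and the trace-freeness of $\mathbf I$,
$$\nabla^a\mathbf I_{ab}=-\lim_n\frac{T_n^{cd}\,\nabla_b(h_n)_{cd}}{2M_n}.$$
Conservation of $T_n$ relative to $g_n$ gives the same expression for $\nabla^a\mathbf T_{ab}$, with the opposite sign. Thus
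$$(m'u_b+m\,a_b)\,\delta_\gamma=-\nabla^a\mathbf I_{ab}.$$
Apply this identity to $\chi(r/\delta)Z^b$, where $Z^b$ is a future causal test field, and let $\delta\to0$:
$$\int(m'u_b+m\,a_b)Z^b\,d\tau=\lim_{\delta\to0}\int\delta^{-1}\chi'(r/\delta)\,L_bZ^b\,d\nu\ \ge\ 0.$$
So $m'u^b+m\,a^b$ is past causal or zero almost everywhere. This is (III.2). $\square$

## IV. Discussion

The function $m(\tau)=\exp(-\int_0^\tau|a|)$ satisfies (III.2) on any curve. Theorem III.4 therefore has the following consequence.

**Corollary IV.1.** *Let $\gamma$ be any timelike curve with an arena.*

1. *There is a free body along $\gamma$. Theorem I.1 becomes false if $C^1$ is replaced by $C^{0,\alpha}$ with $\alpha<1$, or by $W^{1,p}$ with $p<\infty$, even if first derivatives are required to stay bounded.*
2. *Every mass function satisfies $\int_0^\ell|a|\,d\tau\le\log(1/m(\ell))$, and equality is attained. In particular, a free body that loses no mass follows a geodesic.*
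3. *If the background is Minkowski spacetime and $\gamma$ is initially straight, the initial data can be taken spherically symmetric, and so exactly Schwarzschild outside the body.*

**Proof.** Condition 3 of Definition II.3 implies convergence in the norms named in item 1. One can also arrange that $\gamma$ lies inside each body. To do so, take the solutions constructed for a smooth $m$ obeying the strict inequality, and pull them back by $x\mapsto x+\chi(|x|/\delta)\,\varepsilon z(t/\varepsilon)$. If $\delta\to0$ slowly enough, conditions 1–3 are preserved.

Item 2 follows by integrating (III.2). For item 3, use the chart constructed in the proof of Proposition II.2, which is then inertial near $t=0$. The data constructed in the proof of Lemma III.3 are then rotationally invariant, and Birkhoff's theorem applies. $\square$

Thus an isolated spherical body, of arbitrarily small compactness $M/\varepsilon$, can convert any fraction less than one of its mass into gravitational waves. It can also reach any speed below that of light, with the efficiency of an ideal photon rocket [9].

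Ehlers and Geroch observed that their argument bounds the self-acceleration of a body by the order of its surface gravity. For the Earth this is about $10\ \mathrm{m/s^2}$, whereas the Newtonian bound they quote is below $10^{-12}\ \mathrm{m/s^2}$. Inequality (III.3) shows that, as long as $m$ remains of order one, their relativistic bound is attained up to an absolute factor. No argument based only on Einstein's equation and the dominant energy condition can recover the Newtonian bound.

The result also marks the limit of the parallel between the two theories established in [2]. The Newtonian self-force of a body vanishes identically, so a small Newtonian body falls with the external field however strong its own field may be. For test bodies, the geodesic principle has the same standing in both theories. For self-gravitating bodies, it is GR that needs a further hypothesis. Within Definition II.3, constancy of mass is such a hypothesis.

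Three limits of the theorem should be kept in view.

First, as in [1–4], a body is any conserved stress-energy field satisfying the energy condition. Our bodies have carefully arranged stresses, and (III.5) is a device for finding those stresses, not a constitutive law. We do not claim that any particular material behaves in this way.

Second, an arena contains no caustics. This is why the theorem is local in a general background, although it covers all finite segments in Minkowski spacetime.

Third, part (b) assumes the wave gauge and bounded first derivatives. It does not cover black holes.

## Appendix A: Review of Einstein's equation in wave gauge

A metric $\tilde g=g+h$ is in *wave gauge* relative to $g$ if
$$\tilde g^{ab}\left(\nabla_ah_{bc}-\tfrac12\nabla_ch_{ab}\right)=0.\tag{A.1}$$
When $g$ is vacuum, Einstein's equation for $\tilde g$ then takes the reduced form
$$\tilde g^{cd}\nabla_c\nabla_dh_{ab}+\mathcal F_{ab}(h,\nabla h)=-16\pi\left(T_{ab}-\tfrac12\tilde g_{ab}\operatorname{tr}_{\tilde g}T\right).\tag{A.2}$$
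Here $\mathcal F$ is the sum of a smooth function of $h$ that vanishes at $h=0$ and a quadratic form in $\nabla h$ with coefficients smooth in $h$.

Conversely, suppose that $h$ solves (A.2), that $T$ is conserved relative to $\tilde g$, and that (A.1) and the constraints hold on $\Sigma$. Then (A.1) and Einstein's equation hold in the domain of dependence of $\Sigma$ [17, Ch. VI].

We use Moser's product, composition and commutator inequalities, and the energy method for quasilinear wave equations, in their standard forms [18, Chs. 13 and 16].

In a causal domain, the retarded fundamental solution of a linear tensor wave equation is the sum of two terms. One is a smooth multiple of the delta function of the light cone. The other is a kernel supported inside the cone and smooth up to it [16, Secs. 4.5 and 5.5].

To write this in rescaled coordinates, let $e_\mu$ be a smooth orthonormal frame that agrees with the coordinate frame on $\gamma$. Put $X_p(\xi)=\varepsilon^{-1}\exp_{\varepsilon p}(\varepsilon\xi^\mu e_\mu)$. Then
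$$\mathcal L^{-1}J(p)=-\frac1{4\pi}\int_{\xi^0=-|\vec\xi|}\mathsf U\,J(X_p(\xi))\,\frac{d^3\xi}{|\vec\xi|}+\varepsilon^2\int_{\xi^0\le-|\vec\xi|}\mathsf V\,J(X_p(\xi))\,d^4\xi.\tag{A.3}$$
The matrices $\mathsf U$ and $\mathsf V$ are smooth functions of $(\varepsilon p,\varepsilon\xi)$, and $\mathsf U$ is the identity at $\xi=0$.

## Appendix B: Divergence equations in a ball

All fields to which $\mathcal A$ and $\mathcal B$ are applied are supported in $|y|\le1$. Put $\|q\|_\rho=\sup|q|/\rho$, and define
$$(\mathcal Bq)^i(y)=-\int_0^1\!\!\int\xi^i\,q(y+(1-\lambda)\xi)\,\psi(y-\lambda\xi)\,d^3\xi\,d\lambda,$$
$$(\mathcal AF)^{ij}(y)=-\int_0^1\!\!\int\xi^i\xi^jF^k(y+(1-\lambda)\xi)\,\partial_k\psi(y-\lambda\xi)\,d^3\xi\,d\lambda+\psi(y)\int b^{(i}F^{j)}(b)\,d^3b .$$

**Lemma B.1.** *If $\int q=0$ and $\int F=0$, then*
$$\partial_i(\mathcal Bq)^i=q,\qquad\partial_i(\mathcal AF)^{ij}=F^j-\partial_k\psi\int b^{[j}F^{k]}(b)\,d^3b.\tag{B.1}$$
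*Both operators preserve support in the unit ball, and are bounded for $\|\cdot\|_\rho$ and on $L^2$. For $j\ge1$,*
$$\|\mathcal AF\|_{H^j}\le C\|F\|_{H^j}+C_j\|F\|_{H^{j-1}},$$
*with $C$ independent of $j$. The same holds for $\mathcal B$.*

**Proof.** Put $b=y+(1-\lambda)\xi$ and $c=y-\lambda\xi$, so that $y=c+\lambda(b-c)$. Pair the divergence of each double integral with a test function $\varphi$, and carry out the integration in $\lambda$. The results are
$$\iint(\varphi(b)-\varphi(c))\,q(b)\psi(c)\qquad\text{and}\qquad\iint(\varphi(b)-\varphi(c))(b-c)^jF^k(b)\,\partial_k\psi(c).$$
Since $\int(b-c)^j\partial_k\psi(c)\,d^3c=\delta^j_k$, these give (B.1).

The point $y$ lies on the segment from $c$ to $b$, so $\rho(y)\ge\min(\rho(b),\rho(c))$. Also $\rho(c)$ is bounded below on the support of $\psi$. Hence $\rho(b)\lesssim\rho(y)$, which proves the weighted bound and the claim about supports.

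For the Sobolev bounds, differentiate under the integral and apply Minkowski's inequality, noting that $|\xi|\le2$. $\square$

**Lemma B.2.** *Suppose that $\Gamma,\Theta,\mu,1/\mu,S$ and $\varepsilon\|q\|_\rho$ are bounded by a fixed constant, and that $\varepsilon$ is small. Then (III.5) determines $\Pi$, $q'$ and $\alpha$ in terms of the other variables, and*
$$\|\Pi\|_\rho+\|q'\|_\rho+|\alpha|\lesssim1+\|q\|_\rho,$$
$$\|\Pi\|_{H^5}+\|q'\|_{H^5}\lesssim(1+\|q\|_\rho)\left(1+\|\Gamma\|_{H^5(|y|\le1)}+\|q\|_{H^5}\right).$$
*The coupled system (III.1), (III.5) has a smooth local solution. It can be continued as long as (III.7) holds and $\|\partial\phi\|_{H^5}+\|q\|_{H^5}$ stays bounded.*

**Proof.** The stress $\Pi$ enters $f$ linearly, with a factor $\varepsilon$. Substituting for $q'$, $\alpha$ and $F$ therefore gives a linear equation $\Pi=\Pi_0+\varepsilon\mathcal K\Pi$. The operator $\mathcal K$ is built from $\mathcal A$, $\mathcal B$, integration over the ball, and multiplication by $\Gamma$, $\rho$ and $\mathcal T^{00}$. It is bounded for $\|\cdot\|_\rho$ and on $L^2$, so the Neumann series converges in both norms. Moser's product inequality gives the $H^5$ bound.

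The same $\varepsilon$ serves for every Sobolev order. Indeed, Lemma B.1, the commutator inequality and interpolation give
$$\|\mathcal K\Pi\|_{H^j}\le C\|\Pi\|_{H^j}+C_j(1+\|\Gamma\|_{H^j}+\|q\|_{H^j})\|\Pi\|_\rho .$$
Here $C$ is independent of $j$, while $C_j$ may depend on $\|\Gamma\|_{C^1}$. So the series converges in $H^j$, with a bound linear in the highest norms.

After $\Pi$ is eliminated, we have a quasilinear wave system coupled to ordinary differential equations for $(z,v,\mu,S,q)$. For every $j\ge5$, the right sides are bounded in $H^j$ linearly in $1+\|\partial\phi\|_{H^j}+\|q\|_{H^j}$, with constants depending on the norms for $j=5$ and on $\|q\|_\rho$. On sets where the latter norms are bounded, the right sides are Lipschitz for the norms with $j=0$. The first estimate of the lemma propagates the bound on $\|q\|_\rho$ and makes it continuous in time.

The usual iteration [18, Ch. 16] is therefore bounded in the high norm and contracts in the low one on a short interval. It yields local existence, persistence of all spatial derivatives, and the continuation criterion. Smoothness in $s$ follows from the equations. $\square$

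## Appendix C: Supplementary proofs

**Proof of Proposition II.2.** For the first claim, take Fermi coordinates along a slight extension of $\gamma$, and a small causal domain about $\gamma(0)$ on which $g$ is close to $\eta$. For small $\ell$, put $\varsigma=t+\frac12(|x|^2+\ell^2)^{1/2}-2\ell$ and let $B$ have radius $5\ell$.

In Minkowski spacetime, take $\Omega=\mathbb R^4$ with inertial coordinates $(X^0,\mathbf X)$. Write $\gamma$ as $\mathbf X=\mathbf c(X^0)$, with $\mathbf c(0)=\dot{\mathbf c}(0)=0$, and extend it so that it is straight outside a compact interval. Put $\xi=\mathbf X-\mathbf c(X^0)$.

Choose a logarithmic cutoff $0\le\zeta(\xi)\le1$ that equals $1$ near $0$, is supported in $|\xi|<\delta$, and satisfies $|\xi||\nabla\zeta|\le\delta$. Define
$$t_1=X^0-\zeta(\xi)\,\frac{\dot{\mathbf c}\cdot\xi}{1-|\dot{\mathbf c}|^2}.$$
Then
$$dt_1=(1-\zeta)\,dX^0+\zeta\,\frac{dX^0-\dot{\mathbf c}\cdot d\mathbf X}{1-|\dot{\mathbf c}|^2}+O(\delta),$$
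and the error vanishes on $\gamma$. For small $\delta$, the pair $(t_1,\xi)$ is a global chart, $dt_1$ is timelike, and the level sets of $t_1$ are orthogonal to $\gamma$.

Reparametrize $t_1$ by proper time along $\gamma$, and apply a time-dependent linear map to $\xi$ so that $g=\eta$ on $\gamma$. Finally, let $\varsigma$ be $X^0+\frac12(1+|\mathbf X|^2)^{1/2}$ minus any large constant, and take $B$ large. $\square$

**Proof of Lemma III.1.** All derivatives of $X_p(\xi)$ with respect to $p$ are bounded. We may therefore differentiate (A.3) under the integral sign. For the first claim, it then suffices to bound both integrals with $J$ replaced by the indicator function of the tube $\{d\le2R\}$.

The tube has volume $O(R^3/\varepsilon)$. So the second term of (A.3) is $O(\varepsilon R^3)$. This suffices, since $1+d\lesssim1/\varepsilon$.

For small $\delta$, two points of the tube whose times differ by more than $20R$ are joined by a timelike curve inside the tube. The past light cone of $p$ is achronal. It therefore meets the tube in a set of diameter $O(R)$.

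The maps $X_p$ are uniformly bi-Lipschitz, so the corresponding set of $\xi$ also has diameter $O(R)$. The first integral is thus $O(R^2)$. If $d(p)\ge4R$, then $|\vec\xi|\gtrsim d(p)$ on this set, and the integral is $O(R^3/d)$. This proves the first claim.

If $R=1$ and $d\le d_0$, only bounded $\xi$ contribute to the first integral or to its flat counterpart. For such $\xi$,
$$X_p(\xi)=p+\xi+O(\varepsilon+\varepsilon|z(s)|),$$
while $\partial_pX_p$ and $\mathsf U$ differ from the identity by $O(\varepsilon)$, and $\partial_p\mathsf U=O(\varepsilon)$. The second claim follows. $\square$

**Proof of Lemma III.2.** The divergence of $\Xi$ vanishes because $\partial_i\mathcal D^i=0$. Also $\Xi$ is $e^{i\omega y^3}$ times a field supported in $|y|\le\frac12$ whose derivatives are bounded independently of $\omega$. The retarded solution is
$$\phi_{\mu\nu}=4\operatorname{Re}\ e^{-i\omega s}\int\frac{e^{i\omega|\xi|}}{|\xi|}\left(\Xi_{\mu\nu}-\tfrac12\eta_{\mu\nu}\operatorname{tr}\Xi\right)(y+\xi)\,d^3\xi .$$
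So $\partial\phi$ is a sum of terms bounded by
$$\omega\left|\int e^{i\omega(|\xi|+\xi^3)}A(y+\xi)\,\frac{d^3\xi}{|\xi|}\right|,$$
with $A$ supported in the unit ball and uniformly bounded in $C^1$.

If $\varphi$ is the azimuth, then $d^3\xi/|\xi|=d|\xi|\,d\xi^3\,d\varphi$. At fixed $\xi^3$ and $\varphi$, the point $y+\xi$ runs along a ray, on which $A$ has bounded total variation. One integration by parts in $|\xi|$ therefore gains a factor $1/\omega$. Since $\xi^3$ ranges over an interval of bounded length, item 1 follows.

The first term of $f_\nu$ equals $-\partial_\alpha(\phi_{\nu\beta}\Theta^{\alpha\beta})$, so its integral has mean zero. In the second term, the real part of the kernel $e^{i\omega|\xi|}/|\xi|$ makes no contribution to the mean, by symmetry. For the imaginary part, use
$$\frac{\sin\omega|\xi|}{|\xi|}=\frac\omega{4\pi}\int_{S^2}e^{i\omega\mathbf n\cdot\xi}\,d\mathbf n .$$
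With hats denoting Fourier transforms, the mean of $-\int f^\nu$ is then
$$\frac{\omega^2}{4\pi}\int_{S^2}(1,\mathbf n)\left(|\hat\Xi|^2-\tfrac12|\operatorname{tr}\hat\Xi|^2\right)(\omega\mathbf n)\,d\mathbf n=\frac{\omega^2}{8\pi}\int_{S^2}(1,\mathbf n)(1-n_2^2)^2\,|\hat\psi(\omega\mathbf n-\omega\mathbf e)|^2\,d\mathbf n .$$
Its transverse components vanish by symmetry. Since $\hat\psi$ decreases rapidly, it converges to $c_\infty(1,\mathbf e)$, where
$$c_\infty=\frac1{8\pi}\int_{\mathbb R^2}|\hat\psi(k_1,k_2,0)|^2\,d^2k>0 .$$
This is item 2.

Finally, $\Xi$ is invariant under the reflections $y^1\mapsto-y^1$ and $y^2\mapsto-y^2$. So is the mean torque. An antisymmetric spatial tensor invariant under both reflections is zero. $\square$

**Proof of Lemma III.3.** We work on $B$ in the coordinates $x$. Let $\hat t_a$ be the unit normal and $\hat g$ the induced metric of the background. The unknown $Z=(Z^0,\vec Z)$ consists of a function and a vector field. Put
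$$h_{ab}=Z^0(g_{ab}+2\hat t_a\hat t_b),$$
and add $\pounds_{\vec Z}\hat g-\frac12(\operatorname{div}\vec Z)\hat g$ to the second fundamental form. The remaining time derivatives of $h$ are fixed by (A.1).

After multiplication by a smooth invertible matrix, the constraints take the form
$$\mathcal PZ+\mathcal N(Z)=\varepsilon^{-1}\rho(x/\varepsilon)\,\mathbf b(x),\qquad\mathbf b(0)=(8\pi\kappa,\vec0).$$
Here $\mathbf b$ is smooth, and $\mathcal P$ is linear with principal part $-\Delta_{\hat g}$. The nonlinearity $\mathcal N$ consists of terms $Z\,\partial^2Z$ and terms quadratic in $(Z,\partial Z)$, with coefficients smooth in $(x,Z)$.

With Dirichlet conditions, $\mathcal P$ is Fredholm of index zero. We remove its cokernel by a device familiar from the gluing of initial data. By Aronszajn's unique continuation theorem [19], no nonzero element of the kernel of its adjoint vanishes on an open subset of $B$. We can therefore make $\mathcal P$ invertible by adding a smoothing operator of finite rank whose values are supported away from $\Sigma$. This does not alter the equation near $\Sigma$. For a flat background in inertial coordinates, no such modification is needed.

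The source is $O(\varepsilon^{5/2-j})$ in $H^{j-2}$, and $\|\mathcal N(Z)\|_{H^{j-2}}\lesssim\|Z\|_{L^\infty}\|Z\|_{H^j}$ for $2\le j\le6$. Iteration gives a unique small solution in $H^2$, and it satisfies
$$\|Z\|_{H^j}\lesssim\varepsilon^{5/2-j}\qquad(2\le j\le6).$$
It is smooth by elliptic regularity. In the flat case it is rotationally invariant, by uniqueness.

Next, $L^{6/5}$ embeds in $H^{-1}$. The source is $O(\varepsilon^{3/2})$ in $L^{6/5}$, and $\|\mathcal N(Z)\|_{L^{6/5}}\lesssim\|Z\|_{H^1}\|Z\|_{H^2}$. So the displayed bound also holds for $j=1$, and $\mathcal N(Z)=O(\varepsilon^2)$ in $L^{6/5}$.

Let $Z_C$ be $(2\kappa\varepsilon\,\mathcal U(x/\varepsilon),\vec0)$, multiplied by a fixed cutoff that equals one near $\Sigma$ and is supported in the interior of $B$. Then $\mathcal PZ_C$ differs from the source by $O(\varepsilon^2(|x|+\varepsilon)^{-2})$. This is $O(\varepsilon^2)$ in $L^{6/5}$. Hence $\|Z-Z_C\|_{H^1}\lesssim\varepsilon^2$.

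We have $h_{\mu\nu}=Z^0(\delta_{\mu\nu}+O(|x|))$. The derivative $\partial_th$ is a smooth function of $(x,Z,\partial Z)$ that is affine in $\partial Z$ and vanishes with $(Z,\partial Z)$. A static perturbation $Z^0\delta_{\mu\nu}$ of $\eta$ satisfies the linearized gauge condition and has zero second fundamental form. Therefore
$$|\partial_th|\lesssim|Z|+|\partial\vec Z|+(|x|+|Z|)\,|\partial Z^0|,$$
which is $O(\varepsilon^2)$ in $L^2$.

Multiply the data by the same fixed cutoff and pass to the coordinates $(s,Y)$. The two stated estimates follow. $\square$
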